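\documentclass[aps,pre,twocolumn,groupedaddress]{revtex4}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\begin{document}

\title{A criterion for time scale synchronization of chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Time scale synchronization, the locking of Morlet wavelet phases on a
range of scales, has been regarded as the general form of chaotic
synchronization. We obtain a necessary and sufficient condition for it
to survive small changes of the recorded variables: both wavelet
coefficients must be free of zeros on the attractor throughout the
range, and the phases must be locked on one of its scales. For generic
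observables there are no other synchronized ranges. The proof assumes
neither hyperbolicity nor mixing and holds for every central frequency
of the wavelet. It follows that generic time scale synchronization with
nonzero frequency is phase synchronization with respect to two
Poincar\'e sections. Generalized synchronization is not a particular
case of it, even arbitrarily close to complete synchronization.
\end{abstract}

\maketitle

{\bf The wavelet transform assigns a phase to every time scale of a
chaotic signal, and the locking of these phases is used as a universal
test of synchronization. We determine what this test detects. The wavelet
phase counts the complex zeros of the smoothed signal. Its mean frequency
is insensitive to small distortions of the signal only when the wavelet
amplitude stays away from zero, and in that case the signal defines a
Poincar\'e section. Persistent locking of time scales is therefore a form
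of phase synchronization, and it can be absent when one oscillator
follows the other exactly.}

\section*{Introduction}

Coupled chaotic oscillators can adjust to each other in several
ways~\cite{PRK}. Under \textit{complete synchronization} (CS) their
states coincide~\cite{PC}, and under \textit{lag synchronization} (LS)
they coincide after a time shift~\cite{RPK97}. \textit{Generalized
synchronization} (GS) means that the response state is a function of the
drive state~\cite{Rulkov}. \textit{Phase synchronization} (PS) requires
only a bounded difference of two phases~\cite{RPK96}, which may be
introduced through the returns to Poincar\'e sections~\cite{PRK}.

Hramov and Koronovskii~\cite{HK04,HK05} attached a phase $\phi_s(t)$ to
each scale $s$ of the Morlet wavelet transform. They spoke of
\textit{time scale synchronization} (TSS) when
\begin{equation}
|\phi_{s1}(t)-\phi_{s2}(t)|<\mathrm{const}
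\label{eq:lock}
\end{equation}
on a range of scales carrying nonzero energy. From a direct argument for
LS and numerical examples for PS and GS they concluded that all four
regimes are particular cases of TSS. How the time scales might separate
PS from GS was left open.

Later work related TSS to the locking of Fourier
components~\cite{HKKM} and found that its threshold depends on the
resolution of the wavelet~\cite{KKH}. The edge of a synchronized range
was shown to exhibit ring intermittency~\cite{Zhur}, in which a phase
slips when the trajectory in a rotating plane encloses the
origin~\cite{Ring}. The work closest to ours is that of
Postnikov~\cite{Postnikov}. He represented the Morlet transform through
the diffusion equation and argued that TSS is a synchronization of
smoothed signals. To our knowledge, no necessary and sufficient condition
has been proved for the persistence of~(\ref{eq:lock}).

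We give such a condition here. It is familiar that a winding rate does
not change under small distortions of a curve that stays away from the
origin. Our main step is the converse: if the wavelet coefficient
vanishes anywhere on the attractor, arbitrarily small changes of the
observable change its mean frequency. This resembles gap labelling for
Schr\"odinger operators, whose rotation number is locally constant
precisely in the spectral gaps~\cite{JM}, and we borrow the word ``gap''
from that theory. All results are analytical.

Section~\ref{s:wavelet} expresses the wavelet phase through the zeros of
an entire function. The criterion is stated in section~\ref{s:robust} and
proved in section~\ref{s:proof}. Sections~\ref{s:PS}, \ref{s:GS}
and~\ref{s:LS} apply it to PS, GS and LS. The measure of synchronization
is examined in section~\ref{s:measure}, and section~\ref{s:concl}
contains the conclusion.

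\section{Continuous wavelet transform and zeros of the smoothed signal}
\label{s:wavelet}

Let the coupled system be a differential equation in $\mathbb R^n$ with
a locally Lipschitz right-hand side and flow $\Phi_t$. Let $\Lambda$ be a
compact invariant set containing finitely many equilibria; we call it the
attractor. We observe a trajectory $\Phi_tz_*$ in $\Lambda$ whose time
averages over $t\ge0$ converge to an invariant probability measure $\mu$
with support $\Lambda$. Almost every trajectory of an ergodic measure has
this property on the support of that measure. The observed trajectory is
dense, so $\Lambda$ is connected. A dot denotes differentiation along
trajectories.

A time series has the form $x(t)=h(\Phi_tz_*)$. The \textit{observable}
$h$ belongs to a Banach space $B$ of real Lipschitz functions on
$\Lambda$. We require that the norm of $B$ dominate the uniform norm and
that $B$ be dense in $C(\Lambda)$. A property is \textit{generic} if it
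holds on a countable intersection of open dense sets.

The main example of $B$ consists of the restrictions of $C^r$ functions,
$r\ge1$. There is another when distinct states produce distinct time
series. Take the absolutely summable combinations of monomials in the
values $x(t+\tau)$, $\tau\in\mathbb Q$, each monomial being normalized in
the Lipschitz norm. This space is dense by the Stone--Weierstrass
theorem. A perturbation of $h$ is then a weak nonlinear distortion of
that one time series.

The two signals have observables $h_{1,2}\in B_{1,2}$. For unidirectional
coupling, $B_1$ may be a space of functions on the attractor of the drive
alone, under the same assumptions. Statements about one signal are
written without an index.

The wavelet transform is
\begin{equation}
W(s,t)=\frac1{\sqrt s}\int x(u)\,
\overline{\psi_0\!\left(\frac{u-t}{s}\right)}\,du,
\end{equation}
where $\psi_0(\eta)=\pi^{-1/4}e^{i\Omega_0\eta-\eta^2/2}$ and
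$\Omega_0>0$ is arbitrary but fixed. Consider the signal smoothed by a
Gaussian and continued to complex time,
\begin{equation}
U(z;\zeta)=\frac1{s\sqrt{2\pi}}\int h(\Phi_uz)\,
e^{-(u-\zeta)^2/2s^2}\,du .
\label{eq:U}
\end{equation}
This function is entire in $\zeta$ and real for real $\zeta$. It depends
continuously on $(z,h,s)$, locally uniformly in $\zeta$, and
$U(\Phi_tz;\zeta)=U(z;\zeta+t)$. Put
\begin{equation}
y=\Omega_0s,\qquad w(z)=w_h(z)=U(z;-iy).
\label{eq:w}
\end{equation}
Expanding the square in~(\ref{eq:U}) gives
\begin{equation}
W(s,t)=\sqrt{2s}\,\pi^{1/4}e^{-\Omega_0^2/2}\,w(\Phi_tz_*).
\label{eq:Ww}
\end{equation}
The phase $\phi_s(t)$ is thus the argument of $U$ along the line
$\Im\zeta=-y$. If there are zeros on this line, we pass above them along
small semicircles.

Call $h$ \textit{regular} if it does not vanish identically on any
trajectory in $\Lambda$. Gaussian smoothing is injective on bounded
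functions, so for regular $h$ no $U(z;\cdot)$ is identically zero.

\begin{lemma}\label{l:reg}
Regular observables form an open dense subset of $B$.
\end{lemma}

\begin{proof}
If $h$ is regular, compactness gives a $T$ for which
$\max_{|t|\le T}|h(\Phi_tz)|$ is bounded away from zero on $\Lambda$.
This proves openness.

For density we count dimensions as in~\cite{SYC}. After a small
perturbation, $|h|$ is bounded away from zero on an open neighborhood $O$
of the equilibria. For small $\tau>0$ the points $\Phi_{k\tau}z$,
$0\le k\le n$, are distinct for every $z\in\Lambda\setminus O$. By
density of $B$ and compactness, there is a subspace $P\subset B$ of
finite dimension $m$ such that $a\mapsto(a(\Phi_{k\tau}z))_k$ maps $P$
onto $\mathbb R^{n+1}$ for all these $z$. Consider the $a\in P$ for which
$h+a$ vanishes at all $n+1$ points for some $z\in\Lambda\setminus O$.
They are covered by countably many Lipschitz images of subsets of
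$\mathbb R^n\times\mathbb R^{m-n-1}$, so they form a null set. Any small
$a$ outside this set makes $h+a$ regular.
\end{proof}

From now on observables are regular. We shall use two uniform bounds. In
any box $|\Re\zeta-t|\le1$, $|\Im\zeta|\le y+1$, the number of zeros of
$U$ is bounded, and so is the variation of $\arg U$ along any segment.
The bounds are uniform in $z$ and $t$, and locally uniform in $(h,s)$.
To see this, take $t=0$ and divide $U$ by the linear factors of its zeros
in a larger disc. By Hurwitz's theorem and compactness, the number of
factors is bounded, as is the logarithmic derivative of the quotient on
the box. Each factor contributes at most $\pi$ to the variation.

Fix a continuous function $K\ge0$ with integral one that is positive
exactly on $(-1,1)$. Let $\zeta_k$ be the zeros of $U(z;\cdot)$, counted
with multiplicity, and set
\begin{equation}
\begin{split}
Q^-(z)&=\pi\sum_{|\Im\zeta_k|<y}K(\Re\zeta_k),\\
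Q^+(z)&=\pi\sum_{|\Im\zeta_k|\le y}K(\Re\zeta_k).
\end{split}
\end{equation}
Write $\omega^\pm(h,s)=\int Q^\pm d\mu$. The next lemma follows the
classical relation between mean motions and zeros of almost periodic
functions~\cite{JT}.

\begin{lemma}\label{l:count}
The function $\omega^-$ is lower semicontinuous in $(h,s)$, and
$\omega^+$ is upper semicontinuous. All limit points of $\phi_s(t)/t$ as
$t\to\infty$ lie in $[\omega^-,\omega^+]$. If $w$ has no zeros on
$\mu$-almost every trajectory, then
\begin{equation}
\omega^-=\omega^+=\int\Im(\dot w/w)\,d\mu .
\label{eq:omega}
\end{equation}
\end{lemma}

\begin{proof}
Let $N(T)$ be the number of zeros with $0\le\Re\zeta\le T$ and
$|\Im\zeta|<y$. Apply the argument principle to this rectangle. The
vertical sides contribute $O(1)$. The horizontal sides contribute
equally, because $U(z;\bar\zeta)=\overline{U(z;\zeta)}$. Hence, uniformly
in the initial point $z$,
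\begin{equation}
\begin{split}
\phi_s(T)-\phi_s(0)&=\pi N(T)+O(1)\\
&=\int_0^TQ^-(\Phi_tz)\,dt+O(1).
\end{split}
\label{eq:count}
\end{equation}
By Hurwitz's theorem $Q^-$ is lower and $Q^+$ is upper semicontinuous in
$(z,h,s)$, and both are locally bounded. Fatou's lemma gives the first
claim. The second follows from $Q^-\le Q^+$ and the weak convergence of
time averages to $\mu$. In the last case $Q^-=Q^+$ almost everywhere, and
$\Im(\dot w/w)$ is integrable by the bound on the variation. Integrate
(\ref{eq:count}) over $z$, divide by $T$ and let $T\to\infty$.
\end{proof}

\section{Robust time scale synchronization}
\label{s:robust}

A range $I=[s_m,s_b]$ with $0<s_m<s_b$ is \textit{synchronized} if
(\ref{eq:lock}) holds for $t\ge0$ on every scale $s\in I$. The constant
may depend on $s$. The energy condition of~\cite{HK04} is automatic,
since $\int|w|^2d\mu>0$. The range is \textit{robustly synchronized} if
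it is synchronized for all pairs in a neighborhood of $(h_1,h_2)$.

Call a scale $s$ a \textit{gap} of $h$ if $w$ has no zeros on $\Lambda$.
The observed trajectory is dense, so this can be read from the time
series:
\begin{equation}
\inf_{t\ge0}|W(s,t)|>0 .
\label{eq:gap}
\end{equation}
Let $S$ be the set of scales that are gaps of both observables and
satisfy~(\ref{eq:lock}).

If $|\tilde w-w|<|w|$ on $\Lambda$, the continuous arguments of
$\tilde w$ and $w$ differ by a bounded amount. This has three
consequences.
\begin{itemize}
\item The condition $s\in S$ is open in $(s,h_1,h_2)$.
\item An interval of common gaps lies in $S$ as soon as one of its scales
does.
\item The mean frequency $\omega=\omega^\pm$ is constant on each interval
of gaps.
\end{itemize}
The value of $\omega$ depends only on the homotopy class of $w/|w|$. It
therefore belongs to the countable group of winding rates introduced by
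Schwartzman~\cite{Schw}.

Condition~(\ref{eq:lock}) alone does not require gaps. Both phases might
slip, provided that they slip together, as they do under exact LS. Our
main result says that such compensation is always fragile.

\begin{theorem}\label{t:main}
Under the assumptions of section~\ref{s:wavelet} the following hold.

(a) A range $I$ is robustly synchronized if and only if $I\subset S$.

(b) For a generic pair $(h_1,h_2)$, every open interval of scales either
consists of common gaps with equal mean frequencies, or contains a
subinterval on which
\begin{equation}
\liminf_{t\to\infty}\frac{|\phi_{s1}(t)-\phi_{s2}(t)|}{t}>0 .
\label{eq:drift}
\end{equation}
In particular, the union of the interiors of the synchronized ranges is
exactly $S$.

(c) Let $h_2$ be any fixed regular observable. For generic $h_1$, every
interior scale of a synchronized range is a gap of $h_1$.
\end{theorem}

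The theorem rests on a statement about one signal and one scale.

\begin{proposition}\label{p:plateau}
Fix $s$. The observables with $\omega^-=\omega^+$ are dense. Let $V$ be
an open set of regular observables, and suppose that for some real $c$
\begin{equation}
\omega^-(h,s)\le c\le\omega^+(h,s)\quad\text{for all }h\in V.
\label{eq:plateau}
\end{equation}
Then $s$ is a gap of every $h\in V$.
\end{proposition}

\section{Mean frequency outside the gaps}
\label{s:proof}

A perturbation of the observable moves many zeros of $U$ at once, some
into the strip $|\Im\zeta|<y$ and some out of it. We must show that these
motions cannot cancel for all perturbations. The reason is that the
Morlet wavelet suppresses negative frequencies. The following lemma makes
this precise. It is a statement of F.~and M.~Riesz type, in the spirit of
Forelli's theorem for flows~\cite{Forelli}.

\begin{lemma}\label{l:riesz}
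Let $\Phi_t$ be a continuous flow on a compact metric space $X$, and
define $w_g$ by~(\ref{eq:U}) and~(\ref{eq:w}). Let $Z\subset X$ be a
closed set such that, for each $z\in Z$, $\Phi_tz\notin Z$ for all small
$t\ne0$. If a finite complex measure $\sigma$ on $Z$ satisfies
$\Im\int w_g\,d\sigma=0$ for all real $g\in C(X)$, then $\sigma=0$.
\end{lemma}

\begin{proof}
For an integrable kernel $k$ write
$(k\star f)(z)=\int k(u)f(\Phi_uz)\,du$, and call
$\int k(u)e^{i\nu u}du$ its symbol. Symbols multiply under composition.
We have $w_g=k_0\star g$, where $k_0$ has the symbol
$M(\nu)=e^{-s^2\nu^2/2+y\nu}$ and $\bar k_0$ has the symbol $M(-\nu)$.
The hypothesis reads
\begin{equation}
\int k_0\star f\,d\sigma=\int\bar k_0\star f\,d\bar\sigma
\label{eq:ann}
\end{equation}
for real continuous $f$. Both sides are integrals of $f$ against finite
measures, so (\ref{eq:ann}) holds for all bounded complex Borel $f$.

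Choose a smooth $\beta$ supported in $(1,2)$ with $\int\beta\ne0$. Its
kernel $b$ is a Schwartz function with $b(0)\ne0$. In~(\ref{eq:ann})
replace $f$ by $\kappa\star f$, where $\kappa$ has the symbol
$\beta(\nu/N)/M(\nu)$. The kernel on the left becomes $Nb(Nu)$. The
symbol on the right becomes $\beta(\nu/N)e^{-2y\nu}$. Its kernel has the
same $L^1$ norm as the kernel of $\beta(\nu)e^{-2yN\nu}$. This norm tends
to zero as $N\to\infty$, because the last symbol has fixed support and
tends to zero with all its derivatives. Thus
\begin{equation}
\iint b(u)f(\Phi_{u/N}z)\,du\,d\sigma(z)\to0
\label{eq:small}
\end{equation}
uniformly over Borel functions with $|f|\le1$.

Choose $\eta>0$ with $\int_0^\eta b\ne0$, and a continuous $q$ with
$|q|\le1$. Let $f_N$ equal $q$ on the compact set
$\{\Phi_tz:z\in Z,\ 0\le t\le\eta/N\}$ and zero elsewhere. Visits to $Z$
are isolated in time. Hence, for $z\in Z$, the value $f_N(\Phi_{u/N}z)$
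tends to $q(z)$ if $0\le u\le\eta$ and to zero otherwise. Dominated
convergence in~(\ref{eq:small}) gives $\int q\,d\sigma=0$. Since $q$ is
arbitrary, $\sigma=0$.
\end{proof}

Take $Z=\{z\}$, where $z$ is not an equilibrium. The lemma and the
density of $B$ show that the real-linear map $g\mapsto w_g(z)$ sends $B$
onto $\mathbb C$.

\begin{proof}[Proof of Proposition~\ref{p:plateau}]
\textit{Step 1: a finite family of perturbations.} Let $h$ be regular. If
$w_h$ has no zeros, then $\omega^-=\omega^+$ at $h$. Otherwise its zero
set is compact. This set contains no equilibrium, since $w_h=h\ne0$ at
equilibria. So there are a neighborhood $O$ of the zero set and a
finite-dimensional subspace $P\subset B$ such that $a\mapsto w_a(z)$ maps
$P$ onto $\mathbb C$ for every $z\in\overline O$. For observables near
$h$, the modulus $|w|$ is uniformly bounded away from zero outside $O$.

Fix $h'$ near $h$ and a point $z$. The small $a\in P$ for which
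$w_{h'+a}(\Phi_tz)=0$ at some time $t$ lie in a smooth one-parameter
family of affine subspaces of codimension two. They form a null set. By
Fubini's theorem, (\ref{eq:omega}) holds at $h'+a$ for almost every small
$a$. This proves the density claim.

In the remaining steps we assume that $h\in V$ and $w_h(z_0)=0$, and
derive a contradiction. Let $A\subset P$ be a small closed ball around
the origin.

\textit{Step 2: a simple zero.} Choose a two-dimensional subspace of $P$
on which $a\mapsto w_a(z_0)$ is bijective. For small $t$ it contains a
unique $a(t)$ with $w_{h+a(t)}(\Phi_tz_0)=0$. This function is smooth,
$a(0)=0$, and differentiation gives
\begin{equation}
\dot w_{h+a(t)}(\Phi_tz_0)=-w_{a'(t)}(\Phi_tz_0).
\end{equation}
If the left side vanished for all small $t$, we would have $a(t)\equiv0$
and then $U(z_0;\cdot)\equiv0$, contrary to regularity. Hence there are
$a_1$ in the interior of $A$ and $z_1\in O$ with
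\begin{equation}
w_{h+a_1}(z_1)=0,\qquad \dot w_{h+a_1}(z_1)\ne0 .
\label{eq:simple}
\end{equation}

\textit{Step 3: variation of the mean frequency.} Fix $g\in B$. For
$a\in A$ and small real $\lambda$ write $w=w_{h+a+\lambda g}$, and put
\begin{equation}
F_\delta(a,\lambda)=\int\frac{\Im(\bar w\dot w)}{|w|^2+\delta^2}\,d\mu .
\end{equation}
The integrand is dominated by $|\Im(\dot w/w)|$, so $F_\delta$ is
uniformly bounded. By Step 1 and~(\ref{eq:plateau}),
$F_\delta(a,\lambda)\to c$ as $\delta\to0$, for each $\lambda$ and almost
every $a$. Direct differentiation gives
\begin{multline}
\frac{\partial}{\partial\lambda}
\frac{\Im(\bar w\dot w)}{|w|^2+\delta^2}
-\frac{d}{dt}\frac{\Im(\bar w\,w_g)}{|w|^2+\delta^2}\\
=2\pi D_\delta(w)\Im(\bar w_g\dot w),
\end{multline}
where $D_\delta(w)=\delta^2/\pi(|w|^2+\delta^2)^2$ is an approximate
identity on $\mathbb C$. The time derivative has zero mean, since $\mu$
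is invariant. For a continuous $p$ supported in the interior of $A$ we
obtain
\begin{equation}
\int p\,[F_\delta(a,\lambda)-F_\delta(a,0)]\,da
=2\pi\int_0^\lambda R_\delta(\lambda')\,d\lambda',
\label{eq:var}
\end{equation}
where
\begin{equation}
R_\delta(\lambda)=\iint p(a)D_\delta(w)\Im(\bar w_g\dot w)\,da\,d\mu .
\end{equation}

The left side of~(\ref{eq:var}) tends to zero. On the right we pass to
the limit as in the Kac--Rice formula~\cite{AW}. For $z\in\overline O$
the linear surjection $a\mapsto w_a(z)$ has a continuous positive
Jacobian $J(z)$. The integral over $a$ therefore converges, uniformly in
$(z,\lambda)$, to the integral over the affine subspace $\{a:w=0\}$ with
weight $1/J(z)$. This limit is continuous in $(z,\lambda)$. Outside $O$
the integrand tends to zero uniformly. Thus $R_\delta$ converges
uniformly to a continuous function $R$ with $\int_0^\lambda R=0$ for all
small $\lambda$. In particular $R(0)=0$, that is,
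\begin{equation}
\int p(a)\Im\bigl(\overline{w_g(z)}\,\dot w_{h+a}(z)\bigr)\,
d\Gamma(a,z)=0 .
\label{eq:KR}
\end{equation}
Here $\Gamma$ is the finite positive measure obtained by taking Lebesgue
measure on $\{a\in\mathrm{int}\,A:w_{h+a}(z)=0\}$ with weight $1/J(z)$
and integrating over $\mu(dz)$. It does not depend on $g$ or $p$.

\textit{Step 4: cancellation is impossible.} Let $X=A\times\Lambda$, with
the flow acting on the second factor. The set
$Z=\{(a,z):w_{h+a}(z)=0\}$ is closed. Visits to it are isolated in time,
because they are zeros of a nonzero entire function. Put
$\sigma=\overline{\dot w_{h+a}(z)}\,\Gamma$. By~(\ref{eq:KR}),
$\Im\int w_G\,d\sigma=0$ for $G(a,z)=p(a)g(z)$. Bounded convergence
extends this to all $p\in C(A)$, and such products span a dense subspace
of $C(X)$. Lemma~\ref{l:riesz} gives $\sigma=0$.

However, $\mu$ has full support and the affine subspaces depend
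continuously on $z$. So every neighborhood of $(a_1,z_1)$ has positive
$\Gamma$-measure. By~(\ref{eq:simple}) this means that $\sigma\ne0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For a range $I$, let $E_I$ be the set of regular pairs such that the
intervals $[\omega_1^-,\omega_1^+]$ and $[\omega_2^-,\omega_2^+]$
intersect for every $s\in I$. By Lemma~\ref{l:count}, $E_I$ is closed in
the set of regular pairs and contains every pair for which $I$ is
synchronized.

Suppose that $E_I$ contains an open product $V_1\times V_2$, and fix
$s\in I$. Choose an observable in $V_2$ with $\omega^-=\omega^+$, and
call this value $c$. Then (\ref{eq:plateau}) holds on $V_1$, so $s$ is a
gap of every $h_1\in V_1$. The same argument applies to $V_2$. Thus, at
interior points of $E_I$, the range $I$ consists of common gaps.

This gives the necessity in~(a). Sufficiency follows from the openness of
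the condition $s\in S$ and the compactness of $I$.

For (b), remove from the regular pairs the boundaries of all $E_I$ with
rational $s_m,s_b$. The boundary of a closed set is nowhere dense, so by
Lemma~\ref{l:reg} the remaining pairs are generic. Take such a pair and
an open interval of scales. If the pair belongs to $E_I$ for every
rational range $I$ in this interval, it is an interior point of each
$E_I$, and the first alternative holds. Otherwise, at some scale of the
interval, $\omega_1^+<\omega_2^-$ or $\omega_2^+<\omega_1^-$. The
inequality persists on nearby scales by semicontinuity, and
Lemma~\ref{l:count} gives~(\ref{eq:drift}).

For (c), put $c(s)=\limsup_{t\to\infty}\phi_{s2}(t)/t$. Replace $E_I$ by
the set of regular $h_1$ with $\omega_1^-\le c(s)\le\omega_1^+$ for all
$s\in I$. This set is relatively closed and contains every $h_1$ for
which $I$ is synchronized. At its interior points $I$ consists of gaps of
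$h_1$, by Proposition~\ref{p:plateau}. Remove the boundaries for rational
ranges as before.
\end{proof}

\section{Example I. Phase synchronization versus TSS}
\label{s:PS}

We first specify what is meant by a phase on the attractor. A continuous
map $\theta:\Lambda\to\mathbb R/2\pi\mathbb Z$ is a \textit{proper phase}
if $\dot\theta$ is continuous, $\dot\theta\ge0$ everywhere, and
$\dot\theta>0$ wherever $\sin\theta\ne0$. It is \textit{rotating} if
$\dot\theta\not\equiv0$. The polar angle of a phase coherent attractor is
an example.

For a rotating proper phase the set $\{\theta=\pi/2\}$ is a Poincar\'e
section, crossed transversally and always in the same direction. Some
trajectories, such as equilibria, may miss it; see~\cite{Schw,Marty} for
the theory of global and partial sections. Along a trajectory, the
increment of $\theta/2\pi$ counts the crossings with an error of at most
one. By PS we mean that two rotating proper phases have a bounded
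difference. Equivalently, the numbers of returns to their sections differ
by a bounded amount.

\begin{theorem}\label{t:PS}
(a) If $s$ is a gap of $h$, there is a proper phase $\theta$, computed
from the time series of $h$ alone, such that $\phi_s-\theta$ is bounded.
It is rotating exactly when $\omega>0$.

(b) Let $h=\mathcal R\cos\theta$, where $\theta$ is a proper phase,
$\mathcal R>0$, and $\mathcal R$, $\dot{\mathcal R}$ are continuous. Then
all sufficiently small scales are gaps, and $\phi_s-\theta$ is bounded on
each of them.
\end{theorem}

\begin{proof}
(a) In a gap no zero of $U$ meets the lines $\Im\zeta=\pm y$, so
$Q=Q^\pm$ is continuous. Fix $z$ and a continuous argument $\phi(t)$ of
$U(z;t-iy)$. Suppose that $t$ is not the real part of a zero in the
strip. Continue the argument vertically from $t-iy$ to $t$, and call the
result $\chi(t)$. Then $\chi(t)\in\pi\mathbb Z$, and $\chi-\phi$ is
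uniformly bounded. By the argument principle and reflection symmetry,
$\chi$ is a step function that rises by $\pi$ for each zero in the strip.
Define
\begin{equation}
\theta(z)=\int K(t)\chi(t)\,dt\pmod{2\pi}.
\end{equation}
The real number $\int K(t)[\chi(t)-\phi(0)]\,dt$ does not depend on the
branch of $\phi$. It is continuous in $z$ by bounded convergence. So
$\theta$ is continuous and $\phi_s-\theta$ is bounded.

A shift along the trajectory translates $\chi$, which gives
$\dot\theta=Q\ge0$. If $Q(z)=0$, then $\chi$ is constant on $(-1,1)$ and
$\sin\theta(z)=0$. Finally, $\omega=\int\dot\theta\,d\mu$, and $\mu$ has
full support.

(b) Let $G$ be the standard Gaussian density. Then
$w(z)=\int G(v+i\Omega_0)h(\Phi_{sv}z)\,dv$. The kernel has integral $1$
and first moment $-i\Omega_0$. Hence $w=h-i\Omega_0s\dot h+o(s)$
uniformly as $s\to0$, and
\begin{equation}
\Re w+\frac{i\Im w}{\Omega_0s}\to h-i\dot h
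\label{eq:smalls}
\end{equation}
uniformly on $\Lambda$. Where $\cos\theta\ne0$, the real part of the
limit has the sign of $\cos\theta$. Where $\cos\theta=0$, the limit
equals $\mathcal R\dot\theta e^{i\theta}$ with $\dot\theta>0$. So the
limit is never zero or a negative multiple of $e^{i\theta}$, and its
argument stays within $\pi$ of $\theta$. For small $s$ the left side
of~(\ref{eq:smalls}) has no zeros, and its argument is close to that of
the limit. It lies in the same quadrant as $w$, which proves the claim.
\end{proof}

\begin{corollary}\label{c:PS}
A robustly synchronized range with nonzero mean frequency implies PS of
two phases, each computed from its own time series. For generic
observables the same is true of every synchronized range with nonzero
mean frequency. Conversely, PS of $\theta_1$ and $\theta_2$ implies
robust TSS for observables $h_{1,2}=\mathcal R_{1,2}\cos\theta_{1,2}$ of
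the form in Theorem~\ref{t:PS}(b).
\end{corollary}

This follows by combining Theorems~\ref{t:main} and~\ref{t:PS}. The
phases in Theorem~\ref{t:PS}(a) need not be the polar angles of the
oscillators. There is thus no conflict with the examples
of~\cite{HK04,KKH}, in which TSS was seen while the conventional phases
were not locked. If those ranges are robust, the wavelet transform has
found another pair of Poincar\'e sections that are locked.

A gap with $\omega=0$ describes no oscillation. In this case $Q\equiv0$,
so the smoothed signal $U(z;0)$ has a constant sign on $\Lambda$.
Smoothing preserves averages over invariant measures. Such a gap is
therefore impossible if $h$ has a positive mean on one periodic orbit and
a negative mean on another. We denote the open set of observables with
this property by $\mathcal A$.

\section{Example II. Generalized synchronization without TSS}
\label{s:GS}

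Let the drive be the geodesic flow on the unit tangent bundle $\Lambda_1$
of a closed oriented surface of constant negative curvature. This flow is
uniformly hyperbolic, its periodic orbits are dense, and the Liouville
measure is ergodic with full support~\cite{KH}. Embed $\Lambda_1$ in a
Euclidean space, and extend the vector field to a smooth, compactly
supported field $\mathbf f$ for which $\Lambda_1$ attracts a
neighborhood.

\begin{corollary}\label{c:GS}
For this drive, any response and any regular $h_2$, a generic drive
observable $h_1\in\mathcal A$ has no synchronized range of scales.
\end{corollary}

\begin{proof}
Every periodic orbit $\gamma$ has a partner $\gamma^-$, the same geodesic
traversed backwards. Rotating the tangent vectors through $\pi$ deforms
$\gamma^-$ into the loop inverse to $\gamma$. A proper phase therefore
has opposite winding numbers on the two orbits. Both numbers are
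nonnegative, so both vanish. Thus $\dot\theta=0$ on all periodic orbits,
and by density on $\Lambda_1$. By Theorem~\ref{t:PS}(a), every gap has
$\omega=0$. An observable in $\mathcal A$ then has no gaps at all, and
Theorem~\ref{t:main}(c) applies.
\end{proof}

The absence of a rotating phase was derived from the topology of the
orbits alone. By the structural stability of hyperbolic
attractors~\cite{KH}, it persists under small changes of the drive
equations.

Now consider two identical oscillators,
\begin{equation}
\begin{array}{l}
\dot{\mathbf x}_1=\mathbf f(\mathbf x_1),\\
\dot{\mathbf x}_2=\mathbf f(\mathbf x_2)
+\varepsilon(\mathbf x_1-\mathbf x_2),
\end{array}
\label{eq:pair}
\end{equation}
with $\varepsilon$ larger than the Lipschitz constant of $\mathbf f$. The
difference $\mathbf x_1-\mathbf x_2$ decays exponentially, so CS takes
place. Choose the embedding so that its first coordinate $h$ is regular
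and belongs to $\mathcal A$. For $h_1=h_2=h$ all scales are locked. By
Corollary~\ref{c:GS}, there are observables $h_1$ arbitrarily $C^r$-close
to $h$ for which no range is synchronized.

Take such an $h_1$ as the new first coordinate of the drive. This change
of variables is close to the identity, and for $r\ge2$ it
changes~(\ref{eq:pair}) by a $C^{r-1}$-small amount. We obtain two
slightly nonidentical chaotic oscillators whose states obey
$\mathbf x_2=\mathbf F[\mathbf x_1]$, with $\mathbf F$ a diffeomorphism
close to the identity. Their first coordinates show no TSS. Hence GS is
not a particular case of TSS, even arbitrarily close to CS.

\section{Example III. Lag synchronization and the locking of all scales}
\label{s:LS}

If $x_2(t)=x_1(t-\tau)$ exactly, the phase difference is the increment of
one phase over the time $\tau$. It is bounded by~(\ref{eq:count}), so all
scales are locked, as noted in~\cite{HK04}. Under a mild condition this
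conclusion does not survive a small distortion.

\begin{corollary}\label{c:LS}
Consider the open set of pairs for which $h_1$ takes both signs and has
nonzero mean on some periodic orbit. For a generic pair in this set, the
linear drift~(\ref{eq:drift}) occurs on an interval of scales.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}(b) it suffices to find one scale that is not a
gap of $h_1$. Suppose that all scales are gaps. On the periodic orbit,
the number of zeros of $U$ per period in the strip $|\Im\zeta|<\Omega_0s$
is then independent of $s$. For small $s$ it is positive, because the
smoothed signal changes sign. On the other hand, in this strip a Fourier
harmonic of frequency $\nu\ne0$ is multiplied by a factor of modulus at
most $e^{-s^2\nu^2/2+\Omega_0s|\nu|}$. As $s\to\infty$, the function $U$
therefore tends uniformly in the strip to the nonzero mean of $h_1$. The
number of zeros is then zero, a contradiction.
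\end{proof}

There is also a restriction on how synchronized ranges can grow. The mean
frequency is constant on an interval of gaps. For generic observables,
two synchronized ranges with different mean frequencies are therefore
always separated by scales with linear drift.

These statements concern infinite time. Suppose that exact LS holds and
that $\omega^-=\omega^+$ on a given scale. By Lemma~\ref{l:count}, the
drift rate on that scale tends to zero with the size of the distortion. A
finite record near LS may thus appear locked on scales that are not
synchronized.

\section{Measure of synchronization}
\label{s:measure}

The measure $\rho$ of~\cite{HK04} is the fraction of the wavelet energy
carried by the synchronized ranges. We evaluate it on a compact window
$H$ of positive scales, with the mean energy $E(s)$ proportional to
$s\int|w|^2d\mu$. Section~\ref{s:GS} shows that $\rho$ can drop from $1$
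to $0$ under an arbitrarily small perturbation. Theorem~\ref{t:main}
suggests the measure
\begin{equation}
\rho^*_{1,2}=\frac{\int_{S\cap H}E_{1,2}(s)\,ds}{\int_HE_{1,2}(s)\,ds}.
\end{equation}
We always have $\rho^*\le\rho$, and by Theorem~\ref{t:main}(b) the two
coincide for generic observables. The condition $s\in S$ is open and $E$
is continuous in $(h,s)$, so Fatou's lemma shows that $\rho^*$ is lower
semicontinuous. It cannot collapse in the way that $\rho$ does.

Each scale in $S$ also has an explicit tolerance. Add to the signals
arbitrary bounded disturbances $\xi_{1,2}(t)$, which need not be
functions of the state. The wavelet coefficients change by at most
$\sqrt{2s}\,\pi^{1/4}\sup|\xi_{1,2}|$. The locking therefore persists if
\begin{equation}
\sup_t|\xi_{1,2}(t)|<
\frac{\inf_t|W_{1,2}(s,t)|}{\sqrt{2s}\,\pi^{1/4}} .
\label{eq:tol}
\end{equation}

\section{Conclusion}
\label{s:concl}

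Three points summarize this work. Firstly, a range of time scales is
robustly synchronized exactly when both wavelet amplitudes stay away from
zero throughout the range and the phases are locked on one of its scales.
For generic observables, the interior of every synchronized range
satisfies this condition. A test of TSS should therefore examine the
minimum amplitude~(\ref{eq:gap}) together with the phase difference.

Secondly, the criterion settles which of the inclusions proposed
in~\cite{HK04} hold. Exact CS and LS imply TSS, but in general not
robustly. PS implies robust TSS for observables of the form
$\mathcal R\cos\theta$. GS does not imply TSS. In the opposite direction,
robust TSS with nonzero frequency implies PS. As regards the distinction
between PS and GS, a robustly locked range of this kind certifies PS,
while the absence of locked ranges does not exclude GS.

Finally, the results have limits. Genericity is meant in the sense of
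Baire, and we have not proved that the exceptional observables have
measure zero. The criterion does not locate the gaps of a particular
system, such as the R\"ossler or Chua oscillators studied in~\cite{HK04}.
That requires a lower bound on the wavelet amplitude over the whole
attractor, which a finite time series alone does not provide.

\end{document}
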